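\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{teono}{Theorem}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{rmk}[teo]{Remark}

\newcommand{\mc}{\mathcal}
\newcommand{\OP}{\mathcal O_{\mathcal P}}
\newcommand{\FP}{F_{\mathcal P}}
\newcommand{\Cp}{\mathbb C_p}
\newcommand{\OC}{\mathcal O_{\mathbb C_p}}
\newcommand{\LT}{\mathrm{LT}}
\newcommand{\U}{\mathrm U}
\newcommand{\T}{\mathrm T}
\newcommand{\wG}{\widehat G}
\newcommand{\ctens}{\mathbin{\widehat\otimes}}
\DeclareMathOperator{\Spm}{Spm}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{An elementary construction of the eigencurve for Shimura curves}
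\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Brasca's theorem on overconvergent modular forms of arbitrary weight, and their eigencurve, over Shimura curves attached to totally real fields. The modular sheaves are obtained by descent from a finite cover cut out by one polynomial, whose coefficients are overconvergent forms of integral weight. The proof uses no Hodge--Tate theory, no duality of group schemes, no canonical subgroups of higher level and no perfectoid spaces.
\end{abstract}

\maketitle

\section*{Introduction}

Since the work of Serre \cite{serre}, the weight of a $p$-adic modular form has been understood as a character $\chi$ of $\mathbb Z_p^\times$. Katz \cite{katz,katz2} explained this geometrically. An ordinary elliptic curve has a distinguished differential, well defined up to $\mathbb Z_p^\times$, and a form of weight $\chi$ is a homogeneous function of the curve and that differential. The $\U$ operator, however, is compact only on forms that extend some way into the supersingular discs, where these differentials are not available. Coleman \cite{cole} got around this with the Eisenstein family. His families were glued into the eigencurve in \cite{CM}, by a procedure that Buzzard \cite{buzz} later made axiomatic.

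Andreatta, Iovita and Stevens \cite{AIS} and Pilloni \cite{pil} found a geometric solution. The set of differentials \emph{close} to the distinguished ones is a torsor under an open subgroup of $\mathbb G_m$ on which $\chi$ makes sense, and this torsor does overconverge. They construct it from the Hodge--Tate map of a canonical subgroup of high level. Brasca \cite{brasca} carried this over to Carayol's Shimura curves, which have no cusps and hence no Eisenstein series. His proof goes through Raynaud's group schemes, Faltings' duality for strict modules and an integral Hodge--Tate sequence. The shortest earlier definition that we know is that of Chojecki, Hansen and Johansson \cite{CHJ}; see also \cite{howe,BHW} and, for unitary groups, \cite{zhao}. It rests on Scholze's perfectoid Shimura varieties and their Hodge--Tate period map.

Here we show that the torsor overconverges for elementary reasons. Let $F$ be a totally real field, let $\mc P$ be a prime of $F$ above $p$, and let $K$ be any finite extension of $\FP$. Let $\mc W$ be the rigid space over $K$ of locally $\FP$-analytic characters of $\OP^\times$. Let $\mathbf T$ be the polynomial algebra over $K$ on $\U$ and on any set, finite or not, of the Hecke operators $\T_{\mc L}$ away from $p$. We prove the main theorem of \cite{brasca} in the following form (Theorem~\ref{teo: eigen}).

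\begin{teono}
There are a rigid curve $\mc C$ and a finite morphism $(\pi_1,\pi_2)\colon\mc C\to\mc W\times\mathbb A^{1,\mathrm{rig}}_K$ with the following property. For every finite extension $L/K$, the set $\mc C(L)$ is in natural bijection with the systems of eigenvalues of overconvergent $\mathbf T$-eigenforms of finite slope over $L$. The eigenforms belonging to $x\in\mc C(L)$ have weight $\pi_1(x)$ and $\U$-eigenvalue $\pi_2(x)^{-1}$. If $\mathbf T=K[\U]$, then $\mc C$ is a closed subspace of $\mc W\times\mathbb A^{1,\mathrm{rig}}_K$.
\end{teono}

A system of eigenvalues includes the weight. The statement in \cite{brasca} is written with $\mc C\subseteq\mc W\times\mathbb A^{1,\mathrm{rig}}_K$. A point of this product records only a weight and a nonzero $\U$-eigenvalue. So finite slope is implicit there, and when the $\T_{\mc L}$ are included we read the inclusion as the finite morphism above, which is what Buzzard's construction, invoked in \cite{brasca}, produces.

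Sections~\ref{sec: curves} and~\ref{sec: hasse} recall the curves and the ordinary locus. We deduce from the three circles theorem that a function which is close to $\OP^\times$ on the ordinary locus stays close to $\OP^\times$ nearby.

Section~\ref{sec: frames} contains the main step. A finite sum over torsion points approximates the distinguished differentials modulo $\varpi^n$ on the ordinary locus. The values of this sum are the roots of a monic polynomial whose coefficients are convergent forms of \emph{integral} weight. We replace the coefficients by nearby overconvergent forms. The roots of the new polynomial give a multivalued overconvergent differential $s$, which we call a frame.

In Section~\ref{sec: sheaves} we define $\omega^\chi$ by the cocycle $\chi(s_2/s_1)$, where $s_1$ and $s_2$ are two branches of $s$. In Section~\ref{sec: U} the same formula defines the Hecke operators. The frame is not canonical and no correspondence has to preserve it: every congruence and every identity is checked at ordinary points. The outcome is the following theorem, from which the eigencurve follows by \cite{buzz}.

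\begin{teono}
Let $\mc U\subseteq\mc W$ be an affinoid open or a point, with character $\chi$. For all small $w>0$ there is an invertible sheaf $\omega^\chi$ on $X(w)\times\mc U$, where $X(w)$ is the locus on which the Hasse invariant has valuation at most $w$. It commutes with specialization of the weight. Its sections carry commuting operators $\U$ and $\T_{\mc L}$, and $\U$ is compact. For $\chi(t)=t^k$ one recovers $\omega^{\otimes k}$ with its usual operators.
\end{teono}

The inputs are the theory in integral weight \cite{car,kas,GK}, Lubin's theorem on formal modules of height one, and Buzzard's construction. No result of \cite{brasca} enters the proofs of these two theorems. We use its construction only in Proposition~\ref{prop: comparison}, to check that our forms are the same as Brasca's. Our method gives no explicit value for $w$, and we construct no integral models of the sheaves. Neither theorem needs them.

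Several ideas are borrowed. Reducing the structure group of $\omega$ to an open subgroup of $\mathbb G_m$ is the idea of \cite{AIS,pil}, and the use of the Lubin--Tate group on these curves is Brasca's. Spreading a congruence from the ordinary locus in order to take $p$-adic powers goes back to Coleman \cite{cole}; soft overconvergence arguments also appear in \cite{KL}. Lemma~\ref{lemma: trace} is a case of Coleman's trace congruence \cite{division}. We have not seen the construction by frames elsewhere.

\section{Shimura curves and modular forms}\label{sec: curves}

The setting is that of \cite[Section~1]{brasca}. Thus $p$ is odd, $F\ne\mathbb Q$ is totally real, and we are given a quaternion algebra over $F$ that is split at $\mc P$ and at exactly one infinite place. Let $\OP$ be the ring of integers of $\FP$, let $\varpi$ be a uniformizer and let $q=\#(\OP/\varpi)$. We normalize the valuation $v$ of $\Cp$ by $v(\varpi)=1$.

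Let $\mc X$ be Carayol's unitary Shimura curve over $\OP$, of level $\mathrm{GL}_2(\OP)$ at $\mc P$ and of a fixed sufficiently small level $H$ away from $\mc P$ \cite{car,kas}. It is smooth and projective, and it carries a universal abelian scheme $\mc A$. The $p$-divisible group of $\mc A$ has a direct factor $G=\mc A[\varpi^\infty]^{2,1}_1$, which is a $\varpi$-divisible $\OP$-module of dimension $1$ and height $2$. Let $\wG$ be the corresponding formal $\OP$-module and let $\omega$ be its cotangent sheaf at the origin. Modular forms of weight $k\in\mathbb Z$ are sections of $\omega^{\otimes k}$.

\begin{notation}
We write $X$ for the rigid curve over $K$ attached to $\mc X$. Points of rigid spaces are $\overline K$-points. For a point $x$ of $X$, or of a space over $X$, we regard $\wG_x$ as a formal module over $\OC$ and $\omega_x$ as a line over $\Cp$. The integral model gives a norm on $\omega_x$ and on its powers. Pullbacks of $\omega$ are again written $\omega$. By the maximum principle, the norm of a section of $\omega^{\otimes k}$ over an affinoid attains its maximum.
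\end{notation}

\section{The Hasse invariant and the affinoids $X(w)$}\label{sec: hasse}

The Hasse invariant $\mathbf H$ is a section of $\omega^{\otimes(q-1)}$ on the special fibre of $\mc X$. It is nonzero exactly at the ordinary points, those where $\wG$ has height $1$. Its zeros are simple, and there is at least one on each geometric component. See \cite[Section~6]{kas} and \cite[Section~9]{car}.

For $x\in X$, let $h(x)\in[0,1]$ be the truncated valuation of $\mathbf H(x)$. For rational $0\le w<1$ put $X(w)=\{h\le w\}$. The points of $X(0)$ are called ordinary. After a finite extension of $K$, the complement of $X(0)$ is a finite union of open unit discs, each with a parameter $t$ such that $h=\min(1,v(t))$. For a space $Z$ over $X$, we write $Z(w)$ for the inverse image of $X(w)$.

The zeros of $\mathbf H$ show that $\omega$ is ample. Choose $m\ge2$ such that $\omega^{\otimes m(q-1)}$ is very ample on $\mc X$ and $\mathbf H^m$ lifts to a section $E$ of it. \emph{All radii $w,w',w_0,\dots$ below are rational and smaller than $1/m$.} Then $X(w)=\{|E|\ge|\varpi|^{mw}\}$. The next two lemmas are standard.

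\begin{lemma}\label{lemma: runge}
Each $X(w)$ is affinoid. For $0\le w'<w$, the restriction $\mc O(X(w))\to\mc O(X(w'))$ is compact and has dense image.
\end{lemma}

\begin{proof}
Let $g_1,\dots,g_N$ be a basis of $H^0(\mc X,\omega^{\otimes m(q-1)})$. The functions $g_i/E$ embed $\{E\ne0\}$ as a closed subspace of affine $N$-space, and $\max_i|g_i/E|=|E|^{-1}$. So $X(w)$ is the intersection of this subspace with the polydisc of radius $|\varpi|^{-mw}$. Both assertions hold for concentric polydiscs, and they pass to quotients. For compactness, recall that a surjection of Banach spaces over the discretely valued field $K$ has a continuous linear section.
\end{proof}

\begin{lemma}\label{lemma: circles}
Let $w_0>0$, let $Z\to X(w_0)$ be a morphism of affinoids, and let $g\in\mc O(Z)$ satisfy $|g|\le\rho$ on $Z(0)$, where $\rho>0$.
\begin{enumerate}
\item For every $\rho'>\rho$ there is $w>0$ such that $|g|\le\rho'$ on $Z(w)$.
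\item If $Z\to X(w_0)$ is finite and flat and $|g|\le C$ on $Z$, then $|g(z)|\le\rho^{1-\theta}C^\theta$ for all $z\in Z$, where $\theta=h(z)/w_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume $\rho'\in|\overline K^\times|$. The affinoid $\{|g|\ge\rho'\}$ has no ordinary point. If it is not empty, the maximum of $|E|$ on it is therefore less than $1$. So it misses $Z(w)$ for small $w$.

(2) Suppose first that $Z=X(w_0)$. On a supersingular annulus $0<v(t)\le w_0$, write $g=\sum_{k\in\mathbb Z}a_kt^k$. Cauchy's inequality on the circle $v(t)=w_0$ gives $|a_k||\varpi|^{kw_0}\le C$. Cauchy's inequality on circles with $v(t)\to0$, together with (1), gives $|a_k|\le\rho$. Hence $|a_k||\varpi|^{k\theta w_0}\le\rho^{1-\theta}C^\theta$ for all $k$, which proves the bound.

In general, let $T^d+b_1T^{d-1}+\dots+b_d$ be the characteristic polynomial of $g$ over a component of $X(w_0)$. Its roots at a point are the values of $g$ on the fibre. So $|b_i|\le\rho^i$ at ordinary points and $|b_i|\le C^i$ everywhere. The first case gives $|b_i|\le(\rho^{1-\theta}C^\theta)^i$ at the image of $z$, and this bounds the roots as claimed.
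\end{proof}

Applying (2) to an idempotent and letting $\rho\to0$, we see that every connected component of $X(w)$ meets $X(0)$. As $X(w)$ is smooth, a section of an invertible sheaf on $X(w)$ is determined by its restriction to $X(0)$. This holds over every finite extension of $K$.

For an integer $r\ge1$, let $\Gamma_r\subseteq\mathbb G_m$ be the affinoid open subgroup with $\Gamma_r(\Cp)=\OP^\times(1+\varpi^r\OC)$. It consists of the points at distance at most $|\varpi|^r$ from $\OP^\times$.

\begin{prop}\label{prop: spread}
Let $w_0>0$, let $Z\to X(w_0)$ be a morphism of affinoids, and let $j\in\mc O(Z)$ map $Z(0)$ into $\Gamma_{r+1}$. Then $j$ maps $Z(w)$ into $\Gamma_r$ for some $w>0$. If $Z\to X(w_0)$ is finite and flat and $|j|\le c$ on $Z$, then $w$ can be chosen to depend only on $w_0$, $r$ and $c$.
\end{prop}

\begin{proof}
Let $a$ run over representatives in $\OP^\times$ of $(\OP/\varpi^{r+1})^\times$, and put
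\[
Q(T)=\prod_a(T-a),\qquad \psi(\delta)=\prod_a\max(\delta,|1-a|).
\]
If $z\in\Cp$ has distance $\delta$ from $\OP^\times$, attained at $b$, then $|z-a|=\max(\delta,|b-a|)$. So $|Q(z)|=\psi(\delta)$ if $\delta\ge|\varpi|^{r+1}$, and $|Q(z)|\le\psi(|\varpi|^{r+1})$ otherwise. The function $\psi$ is strictly increasing for $\delta\ge|\varpi|^{r+1}$. Therefore
\[
\Gamma_{r+1}=\{|Q|\le\rho\},\qquad\Gamma_r=\{|Q|\le\rho'\},
\]
where $\rho=\psi(|\varpi|^{r+1})<\rho'=\psi(|\varpi|^r)$. Now apply Lemma~\ref{lemma: circles} to $g=Q(j)$. In the finite flat case take $C=\max(1,c)^{\deg Q}$ and $w=\theta w_0$, for any rational $\theta\in(0,1]$ with $\rho^{1-\theta}C^\theta\le\rho'$.
\end{proof}

\section{Lubin--Tate differentials and frames}\label{sec: frames}

Let $\LT$ be the Lubin--Tate formal $\OP$-module with $[\varpi](T)=T^q+\varpi T$. Lubin's theorem says that a formal $\OP$-module of dimension $1$ and height $1$ over the integers of a finite extension of $\FP$ becomes isomorphic to $\LT$ over $\OC$, and that the isomorphisms form a torsor under $\OP^\times$. See \cite[Section~4]{lubin}, or \cite[Propositions~1.7 and~4.2]{drin}.

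\begin{defi}
For an ordinary point $x$, let $\Lambda_x\subseteq\omega_x$ be the set of cotangent vectors $(\iota^{-1})^\ast dT$, where $\iota$ runs over the isomorphisms $\LT\to\wG_x$.
\end{defi}

This is one orbit of $\OP^\times$, and its elements have norm $1$. Every isomorphism of formal modules $\wG_x\to\wG_{x'}$ pulls $\Lambda_{x'}$ back to $\Lambda_x$. We write $\Gamma_n\Lambda_x$ for $(1+\varpi^n\OC)\Lambda_x$.

\begin{defi}
A \emph{frame of level $n$} consists of a radius $w_0>0$, a finite flat surjective morphism $Y\to X(w_0)$, and a generator $s$ of $\omega$ on $Y$, such that $s(y)\in\Gamma_n\Lambda_y$ for all $y\in Y(0)$.
\end{defi}

\begin{lemma}\label{lemma: trace}
For $g\in\OC[[T]]$ we have $\sum_{z\in\LT[\varpi^n]}g(z)\in\varpi^n\OC$.
\end{lemma}

\begin{proof}
The points $z$ are the roots of the monic polynomial $f=[\varpi^n](T)$, and they are simple. By the chain rule, $f'\in\varpi^n\OP[T]$. Hence
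\[
\sum_{k\ge0}\Bigl(\sum_zz^k\Bigr)T^{-k-1}=f'/f\in\varpi^n\OP[[T^{-1}]].
\]
This is the lemma for monomials. The general case follows because $|z|<1$.
\end{proof}

\begin{teo}\label{teo: frame}
Frames of every level $n\ge1$ exist.
\end{teo}

\begin{proof}
\emph{Step 1: a formula on the ordinary locus.} The ordinary locus is the generic fibre of an affine open $\Spf R$ in the formal completion of $\mc X_{\mc O_K}$. Over $R$ the group $\wG[\varpi^n]$ is finite and flat, by Weierstrass preparation. Its generic fibre is finite \'etale over $X(0)$, and its geometric fibres are free of rank $1$ over $\OP/\varpi^n$. So the $\OP$-linear isomorphisms of generic fibres $\beta\colon\LT[\varpi^n]\to\wG[\varpi^n]$ are parametrized by a finite \'etale cover $I\to X(0)$, of degree $d=q^{n-1}(q-1)$.

Let $J$ be the ideal of the origin in the ring of functions of $\wG$ over $R$. The module $J/J^2=\omega$ is projective, so we can choose an $R$-linear section $\sigma\colon\omega\to J$. If $e$ is a local basis of $\omega$ on $\Spf R$, then $\sigma(e)$ is a coordinate on $\wG$ whose differential at the origin is $e$. For a nonzero torsion point $P$ of the generic fibre, the differential $\xi(P)=e/\sigma(e)(P)$ does not depend on $e$. Define a section of $\omega$ on $I$ by
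\[
s_0(\beta)=-\sum_{0\ne z\in\LT[\varpi^n]}z\,\xi(\beta z).
\]
The sum is a trace along a finite \'etale map, so it is defined over $K$.

Let $\beta$ be a point of $I$ above $x$, and let $e$ be a local basis at $x$. Choose an isomorphism $\iota\colon\LT\to\wG_x$. After multiplying it by an element of $\OP^\times$, we may assume that it induces $\beta$. The series $g(T)=T/\sigma(e)(\iota(T))$ is a unit of $\OC[[T]]$, and $(\iota^{-1})^\ast dT=g(0)e$. Lemma~\ref{lemma: trace} gives
\[
s_0(\beta)=-\sum_{z\ne0}g(z)\,e\equiv g(0)e\pmod{\varpi^n}.
\]
Thus $s_0(\beta)\in\Gamma_n\Lambda_x$.

\emph{Step 2: perturbation.} Consider the characteristic polynomial of $s_0$,
\[
\Pi(S)=\prod_\beta\bigl(S-s_0(\beta)\bigr)=S^d+c_1S^{d-1}+\dots+c_d,\qquad c_i\in H^0(X(0),\omega^{\otimes i}).
\]
On $X(0)$ we have $|c_i|\le1$ and $|c_d|=1$. Fix any $w_0>0$. By Lemma~\ref{lemma: runge}, the sections of $\omega^{\otimes i}$ over $X(w_0)$ are dense in those over $X(0)$. Choose $c_i'\in H^0(X(w_0),\omega^{\otimes i})$ with $|c_i'-c_i|\le|\varpi|^{nd}$ on $X(0)$. The section $c_d'$ has no ordinary zero, and so it has finitely many zeros. We shrink $w_0$ until it has none.

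Let $Y$ be the subspace of the total space of $\omega$ over $X(w_0)$ defined by
\[
S^d+c_1'S^{d-1}+\dots+c_d'=0,
\]
and let $s$ be the tautological section. Then $Y$ is finite and flat of degree $d$ over $X(w_0)$, and $s$ vanishes nowhere. Let $y\in Y(0)$. We have $|s(y)|\le1$, since all $|c_i'(y)|\le1$. Subtracting the two polynomials gives $|\Pi(s(y))|\le|\varpi|^{nd}$. So one of the $d$ factors $s(y)-s_0(\beta)$ has norm at most $|\varpi|^n$, and $s(y)\in\Gamma_n\Lambda_y$ by Step~1.
\end{proof}

\section{The sheaves $\omega^\chi$}\label{sec: sheaves}

\subsection{Locally analytic characters}

A \emph{weight} is a reduced $K$-affinoid $\mc U=\Spm A$ together with a locally $\FP$-analytic character $\chi\colon\OP^\times\to A^\times$. The space $\mc W$ that classifies such characters is a smooth curve, and it has an admissible covering by an increasing sequence of affinoids \cite{ST}. The weights we need are the affinoid opens of $\mc W$ and its points with values in finite extensions of $K$.

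Fix a weight. Local analyticity means that, for some $r\ge1$, the function $t\mapsto\chi(1+\varpi^rt)$ on $\OP$ is given by an element of $A\langle t\rangle$. Fix such an $r$. Translating this series by elements of $\OP^\times$ extends $\chi$ to an analytic function on $\Gamma_r\times\mc U$. By the identity theorem, the extension is unique and multiplicative. So each morphism $j\colon Z\to\Gamma_r$ gives a unit $\chi(j)$ on $Z\times\mc U$, and $\chi(jj')=\chi(j)\chi(j')$. We often leave the factor $\mc U$ out of the notation.

\subsection{Construction of the sheaves}\label{subsec: constr}

Choose a frame $(Y\to X(w_0),s)$ of level $r+1$, and put
\[
c=\sup_Y|s|\cdot\sup_Y|s^{-1}|.
\]
Let $w_r\in(0,w_0]$ be the radius that Proposition~\ref{prop: spread} attaches to $w_0$, $r$ and $c$. From now on, $0<w\le w_r$.

Let $s_1$ and $s_2$ be the two pullbacks of $s$ to $Y\times_XY$. The function $s_2/s_1$ is bounded by $c$, and its values at ordinary points lie in $\Gamma_{r+1}$. Hence it maps $(Y\times_XY)(w)$ into $\Gamma_r$. The unit $\chi(s_2/s_1)$ is therefore defined. It satisfies the cocycle condition because $\chi$ is multiplicative.

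\begin{defi}
Let $\omega^\chi$ be the invertible sheaf on $X(w)\times\mc U$ whose pullback to $Y(w)\times\mc U$ is free on a generator $s^\chi$, with descent datum
\begin{equation}\label{eq: cocycle}
s_2^\chi=\chi(s_2/s_1)\,s_1^\chi.
\end{equation}
The module of modular forms of weight $\chi$ and growth condition $w$ is $S(w,\chi)=H^0(X(w)\times\mc U,\omega^\chi)$. The module of \emph{overconvergent} forms is $S^\dagger(\chi)=\varinjlim_{w\to0}S(w,\chi)$.
\end{defi}

This is ordinary descent of modules along the finite faithfully flat ring map $\mc O(X(w))\ctens A\to\mc O(Y(w))\ctens A$. It commutes with shrinking $w$ and with pullback along any morphism of weights $\mc U'\to\mc U$. If $\chi(t)=t^k$, then $s^\chi\mapsto s^{\otimes k}$ identifies $\omega^\chi$ with $\omega^{\otimes k}$.

\subsection{Values at ordinary points}

Let $x$ be ordinary and let $\eta\in\Gamma_r\Lambda_x$. Choose $y\in Y$ above $x$ and put $\eta^\chi=\chi(\eta/s(y))\,s^\chi(y)$. This is a basis of the fibre of $\omega^\chi$ at $x$, as a module over $A\ctens\Cp$. By \eqref{eq: cocycle}, it does not depend on $y$. For $f\in S(w,\chi)$, define $\tilde f(x,\eta)\in A\ctens\Cp$ by
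\[
f(x)=\tilde f(x,\eta)\,\eta^\chi.
\]
Then $\tilde f(x,a\eta)=\chi(a)^{-1}\tilde f(x,\eta)$, as in Katz's definition of a $p$-adic modular form.

\begin{lemma}\label{lemma: inj}
A form $f\in S(w,\chi)$ is determined by $\tilde f$.
\end{lemma}

\begin{proof}
Suppose that $\tilde f=0$. For each point $u$ of $\mc U$, the restriction of $f$ to $X(w)\times\{u\}$ vanishes on the ordinary locus, so it vanishes. Since $X(w)\times\mc U$ is reduced, $f=0$.
\end{proof}

\begin{lemma}\label{lemma: change}
Let $Y'\to X(w)$ be a morphism of affinoids. Let $s'$ be a generator of $\omega$ on $Y'$ such that $s'(y)\in\Gamma_{r+1}\Lambda_y$ for all $y\in Y'(0)$. For small $w'>0$, the pullback of $\omega^\chi$ to $Y'(w')$ has a generator $(s')^\chi$ whose value at each ordinary point $y$ is $s'(y)^\chi$, and which satisfies $(s_2')^\chi=\chi(s_2'/s_1')(s_1')^\chi$ on $Y'(w')\times_XY'(w')$.
\end{lemma}

\begin{proof}
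By Proposition~\ref{prop: spread}, the function $s'/s$ maps $(Y'\times_XY)(w')$ into $\Gamma_r$ for small $w'$. By \eqref{eq: cocycle}, the generator $\chi(s'/s)s^\chi$ descends from this space to $Y'(w')$. The two properties can be checked after base change along $Y(w')\to X(w')$, where they follow from the multiplicativity of $\chi$.
\end{proof}

\begin{coro}\label{coro: indep}
For small $w$, the sheaves defined by two choices of $r$ and of the frame are isomorphic, by a unique isomorphism that preserves $\tilde f$. In particular, $S^\dagger(\chi)$ does not depend on these choices.
\end{coro}

\begin{proof}
Let $s$ be the frame with the smaller $r$, and apply Lemma~\ref{lemma: change} to the other one. Uniqueness follows from Lemma~\ref{lemma: inj}.
\end{proof}

\section{The $\U$ operator and the eigencurve}\label{sec: U}

\subsection{Hecke operators}

We recall the correspondences used in integral weight; see \cite[Section~4.4]{kas} for the quotients of $\mc A$ that define them. Each consists of a space $Z$, two maps $p_1,p_2\colon Z\to X(w_0)$ and an isogeny $\phi\colon p_1^\ast\mc A\to p_2^\ast\mc A$.

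For $\U$, the space $Z$ classifies a point of $X(w_0)$ together with an $\OP$-submodule $D\subseteq G[\varpi]$ of order $q$ other than the canonical subgroup. The kernel of $\phi$ on $G$ is $D$. The theorem of Katz and Lubin holds on these curves: the canonical subgroup exists where $h<q/(q+1)$, it equals $\wG[\varpi]$ at ordinary points, and
\begin{equation}\label{eq: KL}
h(p_2z)=h(p_1z)/q.
\end{equation}
See \cite[Theorem~10.1]{kas} and \cite[Theorems~A and~B]{GK}.

The operator $\T_{\mc L}$ is attached to a prime $\mc L\nmid p$ of $F$ at which the group is split and the level is maximal, as in \cite[Section~7]{brasca}. Here $Z$ comes from the curve with Iwahori level at $\mc L$. The isogeny $\phi$ has degree prime to $p$, so it is an isomorphism on $G$, and $h(p_2z)=h(p_1z)$.

In every case the following hold.
\begin{enumerate}
\item[(a)] The map $p_1$ is finite \'etale, and $h\circ p_2\le h\circ p_1$.
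\item[(b)] The map $\phi^\ast\colon p_2^\ast\omega\to p_1^\ast\omega$ is an isomorphism. It has norm at most $1$ at each point, since the isogeny is defined over the ring of integers.
\item[(c)] At an ordinary point $z$ we have $\phi^\ast\Lambda_{p_2z}=\Lambda_{p_1z}$. Indeed, the kernel of $\phi$ meets $\wG_{p_1z}(\OC)$ trivially, so $\phi$ induces an isomorphism of formal modules.
\end{enumerate}
Correspondences at different primes commute, together with their isogenies.

We view $Z$ over $X(w_0)$ through $p_1$. Put
\[
\widetilde Z=Y\times_{X,p_1}Z\times_{p_2,X}Y,\qquad j=\phi^\ast s_2/s_1\in\mc O(\widetilde Z),
\]
where $s_1$ and $s_2$ come from the two factors $Y$. The space $\widetilde Z$ is finite and flat over $X(w_0)$. By (b) we have $|j|\le c$, and by (c) the values of $j$ at ordinary points lie in $\Gamma_{r+1}$. So $j$ maps $\widetilde Z(w_r)$ into $\Gamma_r$. The radius $w_r$ is that of Section~\ref{subsec: constr}, and it serves for all the correspondences at once.

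Consider the map $s_2^\chi\mapsto\chi(j)s_1^\chi$ on $\widetilde Z(w)$. On $\widetilde Z\times_Z\widetilde Z$, with primes marking the second factor, we have $j'\cdot(s_1'/s_1)=(s_2'/s_2)\cdot j$. Applying $\chi$ shows that the map respects the descent data \eqref{eq: cocycle}. It therefore descends to an isomorphism
\[
\phi^\chi\colon p_2^\ast\omega^\chi\to p_1^\ast\omega^\chi
\]
on $Z(w)\times\mc U$. At ordinary points it sends $\eta^\chi$ to $(\phi^\ast\eta)^\chi$.

\begin{defi}
The Hecke operator attached to $Z$ is
\[
\T_Z=\frac1{\deg p_1}\Tr_{p_1}\circ\,\phi^\chi\circ p_2^\ast\colon S(w,\chi)\to S(w,\chi).
\]
We write $\U$ or $\T_{\mc L}$ for it, according to the correspondence.
\end{defi}

These operators are continuous and $A$-linear, and they commute with change of weight. If $\chi(t)=t^k$, then $\phi^\chi=(\phi^\ast)^{\otimes k}$, so they are the usual operators, normalized as in \cite{brasca}. Since $p_1$ is \'etale,
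\begin{equation}\label{eq: hecke}
\widetilde{\T_Zf}(x,\eta)=\frac1{\deg p_1}\sum_{p_1z=x}\tilde f\bigl(p_2z,(\phi_z^\ast)^{-1}\eta\bigr).
\end{equation}
This formula involves neither $w$ nor the frame. By Lemma~\ref{lemma: inj}, the operators commute with one another, with restriction in $w$, and with the isomorphisms of Corollary~\ref{coro: indep}. Thus $\mathbf T$ acts on $S(w,\chi)$ and on $S^\dagger(\chi)$.

Following \cite{buzz}, a Banach $A$-module has \emph{property (Pr)} if it is a direct summand of a potentially orthonormalizable one.

\begin{prop}\label{prop: compact}
The module $S(w,\chi)$ has property (Pr). For $w'<w$ the restriction $S(w,\chi)\to S(w',\chi)$ is compact. The operator $\U$ factors as
\[
S(w,\chi)\xrightarrow{\ \mathrm{res}\ }S(w/q,\chi)\xrightarrow{\ \U'\ }S(w,\chi),
\]
where $\U'$ is continuous and is given by \eqref{eq: hecke}. In particular, $\U$ is compact.
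\end{prop}

\begin{proof}
Put $R_w=\mc O(X(w))\ctens A$. As $K$ is discretely valued, $\mc O(X(w))$ is potentially orthonormalizable over $K$, and hence so is $R_w$ over $A$. The invertible $R_w$-module $S(w,\chi)$ is a direct summand of some $R_w^N$, which gives (Pr). Since $S(w',\chi)=S(w,\chi)\otimes_{R_w}R_{w'}$, the restriction factors through $R_w^N\to R_{w'}^N$. This map is compact by Lemma~\ref{lemma: runge}. Finally, for the correspondence $\U$, the map $p_2$ sends $Z(w)$ into $X(w/q)$ by \eqref{eq: KL}. So the definition of $\U$ applies to sections over $X(w/q)$, and this is $\U'$.
\end{proof}

This completes the proof of the second theorem of the introduction.

\subsection{Comparison with Brasca's sheaves}

This subsection shows that our theorems concern the same forms as \cite{brasca}. It is not used in the construction of the eigencurve.

We recall the definition in \cite[Section~6]{brasca}. One chooses a large integer $n$, on which the result does not depend; we take $n\ge r+2$. Let $X_n(w)\to X(w)$ be the Galois cover that classifies generators of the canonical subgroup of level $n$. On a formal model of $X_n(w)$, one has a Galois-equivariant Zariski torsor $\mc F'$ of differentials. Its sections are those congruent modulo $\varpi^{n-w/(q-1)}$, inside a sublattice of $\omega$, to $\gamma^\ast dT$. Here $\gamma$ is a generator of the module of homomorphisms from the canonical subgroup to $\LT$. The sheaf $\Omega^\chi_w$ consists of the Galois-invariant functions $f$ on $\mc F'$ that satisfy $f(us')=\chi(u)^{-1}f(s')$. The definition in families is the same.

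\begin{prop}\label{prop: comparison}
Suppose that $K$ is large enough for $\Omega^\chi_w$ to be defined. For small $w$ there is an isomorphism $\Omega_w^\chi\cong\omega^\chi$ on $X(w)\times\mc U$ that respects $\U$ and all the $\T_{\mc L}$.
\end{prop}

\begin{proof}
Cover $X_n(w)$ by finitely many affinoids on which $\mc F'$ has a section. Let $Y'$ be their disjoint union and let $s'$ be the resulting generator of $\omega$ on $Y'$. At an ordinary point the canonical subgroup is $\wG[\varpi^n]$, and each $\gamma$ is the restriction of an isomorphism $\wG\to\LT$. So $s'(y)\in\Gamma_{n-1}\Lambda_y$ for $y\in Y'(0)$, and Lemma~\ref{lemma: change} applies after shrinking $w$.

On $Y'$, the sheaf $\Omega_w^\chi$ is generated by the function $e_{s'}$ with $e_{s'}(s')=1$. We have $e_{us'}=\chi(u)e_{s'}$. So $e_{s'}$ and $(s')^\chi$ have the same cocycle on $Y'\times_XY'$. The map $e_{s'}\mapsto(s')^\chi$ therefore glues to a Galois-equivariant isomorphism over $X_n(w)$, which descends to $X(w)$.

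Brasca's operators are the normalized traces along the same correspondences, with $e_{s'}$ sent to $e_{\phi^\ast s'}$. They thus satisfy \eqref{eq: hecke}, and they agree with ours by Lemma~\ref{lemma: inj}.
\end{proof}

\subsection{The eigencurve}

We use the following results of \cite[Sections~4 and~5]{buzz}.

\begin{teo}[Buzzard]\label{teo: buzz}
Let $A$ be a reduced $K$-affinoid algebra and let $M$ be a Banach $A$-module with property (Pr). Suppose that $\mathbf T$ acts on $M$ by continuous $A$-linear maps, with $\U$ compact. Let $\mc Z\subseteq\Spm A\times\mathbb A^{1,\mathrm{rig}}_K$ be the zero locus of $\det(1-T\U)$. There are a finite morphism $\mc C(M)\to\mc Z$ and a homomorphism $\mathbf T\to\mc O(\mc C(M))$ with the following properties.
\begin{enumerate}
\item The space $\mc Z$ is admissibly covered by affinoids $\mc V$, each finite over an affinoid open $\Spm A'\subseteq\Spm A$. Above $\mc V$, the ring of $\mc C(M)$ is the image of $\mathbf T\otimes_KA'$ in $\End_{A'}(N)$, where $N$ is the finite projective summand of $M\ctens_AA'$ cut out by $\mc V$. The coordinate $T$ maps to $\U^{-1}$.
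\item For $L/K$ finite, evaluation identifies $\mc C(M)(L)$ with the set of pairs of $K$-algebra maps $u\colon A\to L$ and $\lambda\colon\mathbf T\to L$ such that $\lambda(\U)\ne0$ and $M\ctens_{A,u}L$ contains a nonzero $\lambda$-eigenvector.
\item The construction commutes with restriction to affinoid opens of $\Spm A$. If $A$ is equidimensional, then $\mc C(M)$ is equidimensional of the same dimension.
\item Let $M'$ be another such module. Suppose that $\alpha\colon M\to M'$ and $\alpha'\colon M'\to M$ are continuous and linear over $A$ and $\mathbf T$, that $\alpha'$ is compact, and that both composites equal $\U$. Then $\mc C(M)$ and $\mc C(M')$ are canonically isomorphic.
\end{enumerate}
\end{teo}

\begin{teo}\label{teo: eigen}
There are a rigid space $\mc C$, equidimensional of dimension $1$, a finite morphism $(\pi_1,\pi_2)\colon\mc C\to\mc W\times\mathbb A^{1,\mathrm{rig}}_K$ and a homomorphism $\mathbf T\to\mc O(\mc C)$ with the following property. For every finite extension $L/K$, evaluation identifies $\mc C(L)$ with the set of pairs $(\chi,\lambda)$, where $\chi\in\mc W(L)$ and $\lambda\colon\mathbf T\to L$ gives the eigenvalues of a nonzero form in $S^\dagger(\chi)$, with $\lambda(\U)\ne0$. If $x$ corresponds to $(\chi,\lambda)$, then $\pi_1(x)=\chi$ and $\pi_2(x)^{-1}=\lambda(\U)$. If $\mathbf T=K[\U]$, then $(\pi_1,\pi_2)$ is a closed immersion.
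\end{teo}

\begin{proof}
Let $\mc U\subseteq\mc W$ be an affinoid open, with universal character $\chi_{\mc U}$. By Proposition~\ref{prop: compact}, Theorem~\ref{teo: buzz} applies to $S(w,\chi_{\mc U})$. Call the resulting space $\mc C_{\mc U}$.

This space does not depend on $w$. To see this it is enough to compare $w$ with $w'$ for $w/q<w'\le w$. Apply (4), with $\alpha$ the restriction and $\alpha'$ the compact map
\[
S(w',\chi_{\mc U})\xrightarrow{\ \mathrm{res}\ }S(w/q,\chi_{\mc U})\xrightarrow{\ \U'\ }S(w,\chi_{\mc U}).
\]
The required identities follow from \eqref{eq: hecke} and Lemma~\ref{lemma: inj}. By Corollary~\ref{coro: indep}, the space $\mc C_{\mc U}$ does not depend on $r$ or on the frame either.

By (3), the part of $\mc C_{\mc U}$ above an affinoid open $\mc U'\subseteq\mc U$ is then $\mc C_{\mc U'}$. We define $\mc C$ as the union of the $\mc C_{\mc U}$ over an increasing admissible affinoid covering of $\mc W$. It is equidimensional of dimension $1$ and finite over $\mc W\times\mathbb A_K^{1,\mathrm{rig}}$.

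Let $\chi\in\mc U(L)$. The fibre of $S(w,\chi_{\mc U})$ at $\chi$ is $S(w,\chi)$. By (2), the $L$-points above $\chi$ are the systems $\lambda$ with $\lambda(\U)\ne0$ that occur in $S(w,\chi)$. This module embeds in $S^\dagger(\chi)$ by Lemma~\ref{lemma: inj}. Conversely, let $f\in S^\dagger(\chi)$ satisfy $\U f=af$ with $a\ne0$. Then $f\in S(w/q^k,\chi)$ for some $k$, and Proposition~\ref{prop: compact} shows that $f=a^{-k}\U^kf$ lies in $S(w,\chi)$. This proves the description of $\mc C(L)$. The formula for $\pi_2$ follows from (1).

Finally, suppose that $\mathbf T=K[\U]$. The coordinate $T$ is invertible on $\mc Z$, because $\det(1-T\U)$ has constant term $1$. By (1), the ring of $\mc C$ above $\mc V$ is generated over $A'$ by the image $\U$ of $T^{-1}$. So it is a quotient of $\mc O(\mc V)$, and $(\pi_1,\pi_2)$ is a closed immersion.
\end{proof}

\begin{rmk}
Eigenforms of finite slope can be deformed. If $f\in S^\dagger(\chi)$ has $\U$-eigenvalue $a\ne0$, choose $\mc V$ as in (1) containing $(\chi,a^{-1})$. Then $f$ lies in the fibre of $N$ at $\chi$. After extending scalars to $L$, it is thus the specialization of a family in $N$, and the slopes of $\U$ on $N$ are bounded.
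\end{rmk}

\end{document}
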